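\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\pLap}{(-\Delta_p)^s}
\newcommand{\Dsp}{\mathcal D^{s,p}(\R^N)}
\newcommand{\dd}{\,\mathrm d}

\title[Uniqueness for critical Hardy-Sobolev equations]{Uniqueness for critical Hardy-Sobolev equations driven by the degenerate fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
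Let $N\ge2$, $s\in(0,1)$ and $p>2$ with $sp<N$. We study the positive finite-energy solutions of
\[
\pLap u-\mu\frac{u^{p-1}}{|x|^{sp}}=u^{\frac{Np}{N-sp}-1}\quad\text{in }\R^N .
\]
For $p<\frac2{1-s}$ and $\mu$ in an interval $(\mu_0,\bar\mu)$ ending at the Hardy threshold, we prove that there is exactly one solution up to dilation, and that $\log u$ is a concave function of $\log|x|$. If also $p\le4$, $sp\ge2p-5$ and $N\ge sp+1$, such an interval is given by an explicit inequality between the two Hardy exponents, and $\mu_0\to0$ as $p\downarrow2$. The proof cuts two solutions at the extrema of their quotient and glues the pieces into a function that violates a Kazdan--Warner identity. For $\mu=0$ and every $2<p<N$, we also prove that the extremals of the fractional Sobolev inequality are unique up to symmetries when $s$ is close to $1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
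\subsection{Background and motivation}
The positive finite-energy solutions of a critical equation are the bubbles along which compactness is lost. Energy quantization and stability estimates usually start from the fact that there is only one bubble up to symmetries. We prove results of this kind for the fractional $p$-Laplacian in the degenerate range. The standing assumptions are
\[
N\ge2,\qquad s\in(0,1),\qquad p>2,\qquad sp<N .
\]
With $J_p(t):=|t|^{p-2}t$, we put
\[
\pLap u(x):=\mathrm{P.V.}\int_{\R^N}\frac{J_p(u(x)-u(y))}{|x-y|^{N+sp}}\dd y,\qquad
\gamma^*:=\frac{N-sp}p,\quad\gamma_c:=\frac{N-sp}{p-1},\quad p_s^*:=\frac{Np}{N-sp}.
\]
The homogeneity function $\Phi$ is defined by $\pLap|x|^{-\theta}=\Phi(\theta)|x|^{-\theta(p-1)-sp}$. It increases from $0$ to the Hardy threshold $\bar\mu$ on $(0,\gamma^*)$ and decreases back to $0$ on $(\gamma^*,\gamma_c)$, see \cite{AB17,BM26}. For $0<\mu<\bar\mu$, let $\gamma_-(\mu)<\gamma^*<\gamma_+(\mu)$ be the roots of $\Phi=\mu$.

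We consider weak solutions of
\begin{equation}\label{P}\tag{$\mathcal P$}
\pLap u-\mu\frac{u^{p-1}}{|x|^{sp}}=u^{p_s^*-1}\ \text{ in }\R^N,\qquad u>0,\qquad u\in\Dsp,
\end{equation}
where $\Dsp$ consists of the functions in $L^{p_s^*}(\R^N)$ with finite Gagliardo seminorm $[u]_{s,p}$. This is the Euler--Lagrange equation of
\[
S_\mu:=\inf_{u\in\Dsp\setminus\{0\}}\frac{[u]_{s,p}^p-2\mu\int_{\R^N}|x|^{-sp}|u|^p\dd x}{\|u\|^p_{L^{p_s^*}}}.
\]
It is invariant under the dilations $u\mapsto\rho^{\gamma^*}u(\rho\,\cdot)$. We ask whether any two solutions differ by a symmetry.

\subsection{Previous works}
For the local $p$-Laplacian the answer is yes. The Sobolev extremals are the Aubin--Talenti functions \cite{Tal76}. With a Hardy potential, radial solutions are unique up to dilation by Abdellaoui, Felli and Peral \cite{AFP06}, and all solutions are radial by Oliva, Sciunzi and Vaira \cite{OSV20}. The uniqueness proof is an analysis of an ordinary differential equation.

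For $p=2$ and $\mu=0$, the fractional problem was solved by Lieb \cite{Lieb83} and by Chen, Li and Ou \cite{CLO06}, using conformal invariance. For $p=2$, uniqueness and nondegeneracy in related problems have been studied by linear methods, see \cite{FLS16,MN20,ADG22,DGK24}. None of these tools is available for \eqref{P} when $p>2$.

For general $p$, Brasco, Mosconi and Squassina \cite{BMS16} found the decay of the extremals of $S_0$ and raised the problem of identifying them. For $0<\mu<\bar\mu$, Shen proved that $S_\mu$ is attained, see the accounts in \cite{BM26,LSWa}. Biswas and Mukherjee \cite{BM26} showed that $\gamma_\mp(\mu)$ are the optimal exponents of radially nonincreasing solutions at the origin and at infinity. Their formula for $\Phi'$ is used in an essential way below. Li, Shen and Wang \cite{LSWa,LSWb} then proved that every solution is radial and has exact power asymptotics. These works leave uniqueness open.

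\subsection{Main results}
The first theorem classifies all solutions of \eqref{P}. It assumes no minimality and no bound on the energy.

\begin{theorem}\label{thm:A}
Let $2<p<\frac2{1-s}$. There is $\mu_0\in(0,\bar\mu)$ such that the following hold for $\mu_0<\mu<\bar\mu$.
\begin{enumerate}
\item[(i)] Problem \eqref{P} has exactly one solution $u$ up to dilation. The extremals of $S_\mu$ are the nonzero multiples of the dilates of $u$.
\item[(ii)] The function $u=u(r)$ is radial and of class $C^1(0,\infty)$. The quantity $-ru'(r)/u(r)$ is nondecreasing, with limits $\gamma_-(\mu)$ at $0$ and $\gamma_+(\mu)$ at infinity.
\end{enumerate}
\end{theorem}

For moderate $p$ we obtain an explicit, non-perturbative range.

\begin{theorem}\label{thm:B}
Let $2<p<\frac2{1-s}$, and assume
\begin{equation}\label{eq:struct}
p\le4,\qquad sp\ge2p-5,\qquad N\ge sp+1 .
\end{equation}
Then the conclusions of Theorem~\ref{thm:A} hold for every $\mu\in(0,\bar\mu)$ such that
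\begin{equation}\label{eq:H}
\max\Big\{\frac1{1+sp},\frac2{N+sp}\Big\}\,\frac{p-2}{\gamma_-(\mu)}+\frac1{\gamma^*}<\frac2{\gamma_+(\mu)} .
\end{equation}
\end{theorem}

The last theorem concerns the Sobolev inequality itself.

\begin{theorem}\label{thm:C}
Let $2<p<N$. There is $s_0<1$ such that, for $s_0<s<1$, the extremal of $S_0$ is unique up to translation, dilation and multiplication by a nonzero constant.
\end{theorem}

\begin{remark}
(a) For $p\le3$, \eqref{eq:struct} reduces to $N\ge sp+1$. Condition \eqref{eq:H} defines a nonempty interval $(\mu_0,\bar\mu)$, since $\gamma_\pm$ converge monotonically to $\gamma^*$ as $\mu\uparrow\bar\mu$. At $p=2$ it reads $\gamma_+<\gamma_c$, which always holds. Hence $\mu_0\to0$ as $p\downarrow2$. For $p=3$ we have $\Phi(x\gamma^*)/\bar\mu\to3x^2-2x^3$ as $s\uparrow1$. So for $p=3$, $N\ge5$ and $s$ close to $1$, \eqref{eq:H} holds for all $\mu\ge0.55\,\bar\mu$.

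(b) We do not settle uniqueness for all parameters. Small positive $\mu$ and the range $p\ge\frac2{1-s}$ are not covered. For $\mu=0$ we treat only extremals, and $s_0$ is not explicit.
\end{remark}

\subsection{Strategies for the uniqueness proofs}
To a positive radial function $W$ we attach a \emph{curvature} $H_W$, defined by
\[
\pLap W-\mu|x|^{-sp}W^{p-1}=H_WW^{p_s^*-1}.
\]
Multiples of solutions have constant curvature. The proofs of Theorems~\ref{thm:A} and \ref{thm:B} have three parts.
\begin{enumerate}
\item[(a)] \emph{An obstruction.} As in the work of Kazdan and Warner \cite{KW74}, dilation invariance prevents $H_W$ from being monotone and nonconstant.
\item[(b)] \emph{Gluing.} Suppose that the quotient of two solutions is not monotone. We cut at its extrema and follow, on each piece, the solution that decays more slowly. A monotonicity property of the linearized kernel shows that the glued function has decreasing curvature, which contradicts (a). This is an analogue, for logarithmic slopes, of the fact that a minimum of supersolutions is a supersolution.
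\item[(c)] \emph{Bounds for the slope.} The linearized kernel contains the factor $|u(x)-u(y)|^{p-2}$, and its monotonicity fails where $u$ is nearly flat. We exclude flat pieces by comparing the wrong-signed part of the kernel, point by point, with the integrand in the formula for $\Phi'$. Near $\bar\mu$ we use the ground-state inequality instead.
\end{enumerate}
Theorem~\ref{thm:C} is proved by perturbation from $s=1$, in the spirit of Fall and Valdinoci \cite{FV14}. The degenerate kernel is again the difficulty. We control it by two-sided bounds for the increments of an extremal, valid down to scales $e^{-c/(1-s)}$.

\subsection{Organization of the paper}
Section~\ref{sec:curv} introduces the curvature and proves (a). Sections~\ref{sec:glue} and \ref{sec:slope} carry out (b) and (c). Section~\ref{sec:sob} treats Sobolev extremals. The main theorems are deduced in Section~\ref{sec:proofs}, and Appendix~\ref{app} contains pointwise estimates for the kernel.

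\section{Radial solutions and their curvature}\label{sec:curv}
\subsection*{Notations and definitions}
We abbreviate $\sigma:=sp$, $q:=p_s^*$, $\gamma:=\gamma^*$ and $m:=p-2$. Then
\begin{equation}\label{eq:exp}
N=q\gamma,\qquad\sigma=(q-p)\gamma,\qquad(q-1)\gamma_c=N+\frac\sigma{p-1}.
\end{equation}
In Sections~\ref{sec:curv}--\ref{sec:slope} we assume $0<\mu<\bar\mu$ and $p<\frac2{1-s}$, that is, $m<\sigma$.

Radial functions are written as $u(x)=U(t)$ with $t=\log|x|$. We put
\[
\Psi(r):=\int_{\mathbb S^{N-1}}\frac{\mathrm d\vartheta}{|e_1-r\vartheta|^{N+\sigma}},\qquad
K(a,b)=K(b,a):=e^{Na-\sigma b}\Psi(e^{a-b})\quad(a<b).
\]
One has $\Psi(e^{-h})\asymp\min\{h,1\}^{-1-\sigma}$. Double integrals without limits are over $\{a<b\}$, and $\delta f:=f(a)-f(b)$. We set
\[
\E(U):=\iint|\delta U|^pK,\qquad\langle\A U,\varphi\rangle:=\iint J_p(\delta U)\,\delta\varphi\,K .
\]
Then $[u]^p_{s,p}=2|\mathbb S^{N-1}|\E(U)$, and \eqref{P} becomes
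\begin{equation}\label{eq:rad}
\A U=\mu e^{(N-\sigma)t}U^{p-1}+e^{Nt}U^{q-1}.
\end{equation}
The dilates of $U$ are $U_\lambda(t):=e^{\gamma\lambda}U(t+\lambda)$. By a \emph{solution} we mean a function $U$ that comes from a solution of \eqref{P}.

A \emph{profile} is a positive $W\in C^1(\R)$ whose \emph{slope} $g_W:=-W'/W$ is nonnegative and bounded, and which satisfies $W(t-h)\le Ce^{\gamma_ch}W(t)$ for all $t\in\R$ and $h\ge0$. Wherever the distribution $\A W$ is a function, the curvature $H_W$ is defined by
\[
\A W=\mu e^{(N-\sigma)t}W^{p-1}+H_W\,e^{Nt}W^{q-1}.
\]
If $U$ is a solution and $P=ce^{-\theta t}$ with $0<\theta\le\gamma_c$, then
\begin{equation}\label{eq:Hex}
H_{cU}=c^{p-q},\qquad H_P=(\Phi(\theta)-\mu)\,e^{-\sigma t}P^{p-q}.
\end{equation}
In particular $H_P$ is decreasing when $\theta>\gamma_+$.

\subsection{Known results and regularity}
We use the following three facts.
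\begin{enumerate}
\item[(K1)] \cite[Theorems 1.1 and 1.3]{LSWb}. Every solution of \eqref{P} is radial, decreasing and continuous away from $0$. The functions $e^{\gamma_\pm t}U(t)$ have finite positive limits as $t\to\pm\infty$.
\item[(K2)] \cite[Section 2]{BM26}. We have $\bar\mu=\int_0^\infty(1-e^{-\gamma h})^pe^{-\sigma h}\Psi(e^{-h})\dd h$ and
\begin{equation}\label{eq:dPhi}
\Phi'(x)=\int_0^\infty\big(1-e^{-p(\gamma-x)h}\big)\nu(x,h)\dd h,\quad
\nu(x,h):=(p-1)h(1-e^{-xh})^me^{-(x+\sigma)h}\Psi(e^{-h}).
\end{equation}
\item[(K3)] Let $w$ be a bounded weak solution of $\pLap w=f$ in a ball. If $f$ is bounded, then $w$ is locally H\"older continuous \cite{BLS18}. If $f\in C^{0,\beta}$, then $w\in C^{0,\beta'}_{\rm loc}$ for all $\beta'<\min\{1,\frac{\sigma+\beta}{p-1},\frac\sigma m\}$ \cite[Theorems 1.1 and 1.2]{BS25}. If moreover $p<\frac{1+\beta}{1-s}$, then $w\in C^{1,\alpha}_{\rm loc}$ for some $\alpha>0$ \cite[Theorem 1.2]{GJ26}. In each case the interior norm is bounded in terms of $\sup|w|$, the nonlocal tail of $w$ and the norm of $f$.
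\end{enumerate}

\begin{lemma}\label{lem:reg}
Let $U$ be a solution and $v:=e^{\gamma t}U$. There is $M$ such that
\begin{equation}\label{eq:M}
v\le M,\qquad U(t-h)\le Me^{\gamma_ch}U(t)\quad(t\in\R,\ h\ge0).
\end{equation}
For any such $M$ we have $\|g_U\|_{C^{0,\alpha}(\R)}\le C(N,p,s,M)$. In particular $U$ is a profile, and $g_U(t)\to\gamma_\pm$ as $t\to\pm\infty$.
\end{lemma}

\begin{proof}
The existence of $M$ follows from (K1). For fixed $t$, the function $w(x)=u(e^tx)/U(t)$ solves
\[
\pLap w=\mu|x|^{-\sigma}w^{p-1}+v(t)^{q-p}w^{q-1},\qquad w\le M\max\{1,|x|^{-\gamma_c}\}.
\]
Since $\gamma_c(p-1)<N$, the function $w$, its tail and the right-hand side are bounded near $|x|=1$, uniformly in $t$. The right-hand side is as H\"older continuous as $w$. The iterates of $\beta\mapsto\frac{\sigma+\beta}{p-1}$ converge to $\sigma/m>1$. So finitely many applications of (K3) give uniform $C^{0,\beta}$ bounds for any $\beta<1$, and then a uniform $C^{1,\alpha}$ bound. Finally, $\log U+\gamma_\pm t$ converges at $\pm\infty$ and has a uniformly continuous derivative. This derivative therefore tends to $0$.
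\end{proof}

\subsection{A Kazdan--Warner identity}
\begin{lemma}\label{lem:KW}
Let $W$ be a profile with $e^{\gamma t}W\le Ce^{-c|t|}$. Suppose that, outside a finite set, $H_W$ exists and is a bounded function. Then
\[
\int_\R H_W\,(e^{Nt}W^q)'\dd t=0 .
\]
In particular, if $H_W$ is monotone, then it is constant.
\end{lemma}

\begin{proof}
The flux $F(t):=\iint_{a<t<b}(\delta W)^{p-1}K$ is continuous, because $W$ is locally Lipschitz and $p>\sigma$. The definition of a profile gives $F\le Ce^{(N-\sigma)t}W^{p-1}$. If $|\varphi|+|\varphi'|\le CW$, Fubini's theorem yields $\langle\A W,\varphi\rangle=-\int F\varphi'$. Thus $\E(W)<\infty$ and $\A W=F'$. Since $F$ is continuous, $\A W$ has no singular part on the finite set. Hence $\langle\A W,\varphi\rangle=\int\varphi\,\A W$ for such $\varphi$.

By dilation invariance and convexity,
\[
0=\E(W_\lambda)-\E(W)\ge p\int(W_\lambda-W)\,\A W\dd t .
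\]
We divide by $\lambda$ and let $\lambda\to0$ from both sides. This gives
\[
0=\int(W'+\gamma W)\,\A W\dd t=\frac\mu p\int(e^{(N-\sigma)t}W^p)'\dd t+\frac1q\int H_W(e^{Nt}W^q)'\dd t .
\]
The first integral on the right vanishes. If $H_W$ is monotone, the second equals $-\int e^{Nt}W^q\dd H_W$.
\end{proof}

\subsection{Touching lemma}
For a profile $P$ we introduce the normalized linearized kernel
\[
k_P(t;\tau,z):=(p-1)\,|P(t)-z|^m\,K(t,\tau)\,e^{-Nt}P(t)^{1-q}.
\]
At a point where two profiles satisfy $P_1(t)=P_2(t)$, we put
\[
\I[P_1,P_2](t):=\int_\R\int_{P_1(\tau)}^{P_2(\tau)}k_{P_1}(t;\tau,z)\dd z\dd\tau ,
\]
the inner integral being oriented. If $W=P$ on an open interval, subtracting the two weak formulations gives
\begin{equation}\label{eq:agree}
H_W=H_P+\I[W,P]\quad\text{on that interval.}
\end{equation}
The next lemma is a version of an argument familiar from strong comparison principles, see for instance \cite{Jar18}.

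\begin{lemma}\label{lem:touch}
Let $P_1,P_2$ be profiles with continuous curvatures. Suppose that $P_1\le P_2$ on an open interval $I$, and that $\Sigma:=\{t\in I:P_1(t)=P_2(t)\}$ is compact and nonempty. Then at some $t\in\Sigma$ the integral $\I[P_1,P_2](t)$ converges absolutely and
\begin{equation}\label{eq:touch}
\I[P_1,P_2](t)\le H_{P_1}(t)-H_{P_2}(t).
\end{equation}
\end{lemma}

\begin{proof}
Take a compact interval $I'\subset I$ containing $\Sigma$ in its interior, and let $0<r<\frac12\operatorname{dist}(\Sigma,\partial I')$. We put
\[
D(t,\tau):=J_p(P_1(t)-P_1(\tau))-J_p(P_2(t)-P_2(\tau)),\qquad T_r(t):=\int_{|\tau-t|>r}D(t,\tau)K(t,\tau)\dd\tau .
\]
The function $T_r$ is continuous. For small $\eta>0$, the function $\varphi:=(P_1-P_2+\eta)_+\mathbf 1_{I'}$ is Lipschitz and is supported within distance $r$ of $\Sigma$. Since $J_p$ is increasing, $D(a,b)\,\delta\varphi\ge0$ when $b-a\le r$. Discarding these pairs, we get
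\[
\int(\A P_1-\A P_2)\varphi\dd t\ge\int T_r\varphi\dd t .
\]
Letting $\eta\to0$, we find $t_r\in\Sigma$ with $T_r(t_r)\le(\A P_1-\A P_2)(t_r)$. For $t\in\Sigma$ we have $D(t,\cdot)\ge0$ on $I$, so $T_r(t)$ increases as $r$ decreases. A limit point of $t_r$ therefore satisfies the same inequality for every $r$. We let $r\to0$ and divide by $e^{Nt}P_1^{q-1}$.
\end{proof}

\section{Gluing and the comparison principle}\label{sec:glue}
\subsection{Monotonicity of the kernel}
We set
\[
\kappa(h):=-\frac{\mathrm d}{\mathrm dh}\log\Psi(e^{-h}),\qquad\omega_\theta(h):=\frac\theta{e^{\theta h}-1},\qquad c_*:=\max\Big\{2,\frac{N+\sigma}{1+\sigma}\Big\}.
\]
As functions of $\theta$, $\omega_\theta$ decreases and $\omega_\theta+\frac\theta2=\frac\theta2\coth\frac{\theta h}2$ increases. Also $\omega_\theta(h)\le1/h$. By Lemma~\ref{lem:kappa}, $\kappa\ge(1+\sigma)\omega_{c_*}$.

We call a pair $0<\theta_-\le\gamma\le\theta_+\le\gamma_c$ \emph{admissible} if
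\begin{equation}\label{eq:adm}
\frac{mc_*}{(N+\sigma)\theta_-}+\frac1\gamma<\frac2{\theta_+}.
\end{equation}
Condition \eqref{eq:H} says that $(\gamma_-,\gamma_+)$ is admissible. The pair $(\gamma,\gamma)$ is admissible because $m<\sigma<N$.

Let $P$ be a profile, $g=g_P(t)$ and $h=|\tau-t|$. Differentiation gives
\begin{align}
\partial_t\log k_P&=\kappa(h)+(q-1)g-\frac{mgP(t)}{P(t)-z}&&(\tau>t,\ z<P(t)),\label{eq:R}\\
-\partial_t\log k_P&=\kappa(h)+N+\sigma-(q-1)g-\frac{mgP(t)}{z-P(t)}&&(\tau<t,\ z>P(t)).\label{eq:L}
\end{align}

\begin{lemma}\label{lem:mono}
Let $(\theta_-,\theta_+)$ be admissible and $g_P(t)\le\theta_+$.
\begin{enumerate}
\item[(i)] If $\tau>t$ and $0<z\le P(t)e^{-\theta_-h}$, then $\partial_tk_P>0$.
\item[(ii)] If $\tau<t$ and $z\ge P(t)e^{\theta_-h}$, then $\partial_tk_P<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right-hand sides of \eqref{eq:R} and \eqref{eq:L} are at least
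\[
\kappa+(q-p+1)g-\frac{mg}{e^{\theta_-h}-1}\qquad\text{and}\qquad\kappa+N+\sigma-(q-1)g-\frac{mg}{e^{\theta_-h}-1}.
\]
Both are affine in $g$ and positive at $g=0$, so it suffices to take $g=\theta_+$. Then the second is the smaller one, because $(2q-p)\theta_+\ge(2q-p)\gamma=N+\sigma$. With $R:=m\theta_+/\theta_-$ and $E:=N+\sigma-(q-1)\theta_+$, we have to show $R\,\omega_{\theta_-}<\kappa+E$.

By \eqref{eq:exp}, $E>0$. Condition \eqref{eq:adm} is equivalent to $Rc_*+(2q-p)\theta_+<2(N+\sigma)$. This implies $R<1+\sigma$ and $R(c_*-\theta_-)<2E$. Hence
\[
R\,\omega_{\theta_-}\le R\,\omega_{c_*}+\tfrac12R(c_*-\theta_-)_+<\kappa+E.\qedhere
\]
\end{proof}

\subsection{Comparison principle}
\begin{proposition}\label{prop:glue}
Let $(\theta_-,\theta_+)$ be admissible. Let $U_1$ be a solution, and let $U_2$ be either a solution or $e^{-\theta t}$ with $\gamma_+<\theta<\gamma_c$. Suppose that their slopes satisfy
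\[
g_1,g_2\ge\theta_-,\qquad\sup_\R\,\min\{g_1,g_2\}<\theta_+ .
\]
Then $\psi:=\log(U_1/U_2)$ is monotone.
\end{proposition}

\begin{proof}
Suppose that $\psi$ is not monotone. By Lemma~\ref{lem:reg}, $\psi'=g_2-g_1$ is uniformly continuous.

\smallskip\noindent\textbf{Step 1:} \emph{The cutting points.}
If $U_2$ is a solution, then $\psi$ is continuous on $[-\infty,\infty]$ by (K1), and we put $L=\infty$. Otherwise we fix $L<\infty$ with $\psi'\ge c>0$ for $|t|\ge L-1$. For small $\eta>0$, we maximize
\[
\sum_{j=0}^n|\psi(t_{j+1})-\psi(t_j)|-\eta n
\]
over all $n\ge0$ and all $-L=t_0\le t_1\le\dots\le t_{n+1}=L$. Only a bounded number of increments can exceed $\eta/2$, so a maximizer exists. Since $\psi$ is not monotone, $n\ge1$ for small $\eta$. By deleting a node, moving a node and inserting two nodes, we obtain the following three properties.
\begin{enumerate}
\item[(a)] The increments are nonzero and alternate in sign. We call $I_j:=(t_j,t_{j+1})$ \emph{rising} or \emph{falling} accordingly.
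\item[(b)] For $1\le j\le n$, the point $t_j$ maximizes $\psi$ on $(t_{j-1},t_{j+1})$ if $I_j$ is falling, and minimizes it there if $I_j$ is rising.
\item[(c)] If $a<b$ lie in a rising interval, then $\psi(a)-\psi(b)\le\eta$. In a falling interval, $\psi(b)-\psi(a)\le\eta$.
\end{enumerate}
If $L<\infty$ and $\eta<c$, then $I_0$ and $I_n$ are rising by (c), and we extend them to half-lines.

Replacing $t_j$ by another extremal point in (b) keeps the chain optimal. So, applying Lemma~\ref{lem:touch} to $t_1,\dots,t_n$ in turn, we may assume that \eqref{eq:touch} holds at every node. Here $P_1\le P_2$ are multiples of $U_1$ and $U_2$, in the appropriate order, that touch at the node.

\smallskip\noindent\textbf{Step 2:} \emph{The glued function.}
Let $W$ be a positive continuous function that is a multiple of $U_1$ on each rising interval and a multiple of $U_2$ on each falling one. It is $C^1$, since $\psi'(t_j)=0$. On $I_0$ and $I_n$ it is a multiple of a solution, so $e^{\gamma t}W\le Ce^{-c|t|}$.

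As $\eta\to0$, we have $\psi'\ge-o(1)$ uniformly on rising intervals. For short intervals this follows from $\psi'(t_j)=0$ and the uniform continuity of $\psi'$. For the others it follows from (c) and uniform continuity. Similarly $\psi'\le o(1)$ on falling intervals. Thus $g_W\le\min\{g_1,g_2\}+o(1)$. We fix $\eta$ so small that
\begin{equation}\label{eq:gW}
\theta_-\le g_W\le\theta_+ .
\end{equation}

Let $P$ be the multiple of $U_1$ or $U_2$ that defines $W$ on $I_j$. We claim that
\begin{equation}\label{eq:order}
P\ge W\ \text{ to the left of }I_j,\qquad P\le W\ \text{ to the right of }I_j,\qquad P\not\equiv W .
\end{equation}
Suppose that $I_j$ is rising, the other case being symmetric. Then $\log(P/W)$ vanishes on $I_j$, is constant on each rising interval, and has the same increments as $\psi$ on each falling interval. So \eqref{eq:order} follows from (a) and (b).

\smallskip\noindent\textbf{Step 3:} \emph{The curvature decreases.}
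By \eqref{eq:agree}, for $t\in I_j$,
\begin{equation}\label{eq:HW}
H_W(t)=H_P(t)+\int_{-\infty}^{t_j}\int_{W(\tau)}^{P(\tau)}k_P\dd z\dd\tau-\int_{t_{j+1}}^\infty\int_{P(\tau)}^{W(\tau)}k_P\dd z\dd\tau .
\end{equation}
The function $H_P$ is nonincreasing by \eqref{eq:Hex}. By \eqref{eq:gW}, \eqref{eq:order} and Lemma~\ref{lem:mono}, the first integrand decreases strictly in $t$ and the second increases strictly. Hence $H_W$ is strictly decreasing on $I_j$.

Now let $t_j$ be a node, and let $P_1,P_2$ define $W$ on $I_{j-1},I_j$. By \eqref{eq:order}, $P_1\le P_2$ on $(t_{j-1},t_{j+1})$. Monotone convergence in \eqref{eq:HW} gives
\[
H_W(t_j^-)=\big(H_{P_1}+\I[W,P_1]\big)(t_j),\qquad H_W(t_j^+)=\big(H_{P_2}+\I[W,P_2]\big)(t_j).
\]
Both limits are finite, because $\I[P_1,P_2](t_j)$ converges absolutely. By \eqref{eq:touch},
\[
H_W(t_j^-)-H_W(t_j^+)=\big(H_{P_1}-H_{P_2}-\I[P_1,P_2]\big)(t_j)\ge0 .
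\]
So $H_W$ is strictly decreasing on $\R$. It is also bounded. Indeed, \eqref{eq:HW} gives $H_W\le H_P$ on $I_0$ and $H_W\ge H_P$ on $I_n$, and on these two intervals $H_P$ is constant. This contradicts Lemma~\ref{lem:KW}.
\end{proof}

\section{Bounds for the slope}\label{sec:slope}
\subsection{The explicit range}
\begin{proposition}\label{prop:slope}
Assume \eqref{eq:struct} and \eqref{eq:H}. Then every solution satisfies $\gamma_-\le g_U\le\gamma_+$.
\end{proposition}

\begin{proof}
Suppose first that $\theta_0:=\inf g_U<\gamma_-$. Note that $\theta_0\ge0$.

\smallskip\noindent\textbf{Step 1:} \emph{Replacing a flat piece by a power.}
Let $\theta\in(\theta_0,\frac{\theta_0+\gamma_-}2)$ and $\psi:=\log U+\theta t$. By Lemma~\ref{lem:reg}, $\psi'<0$ outside a compact interval independent of $\theta$. So
\[
\eta:=\max_{a\le b}\,(\psi(b)-\psi(a))
\]
is positive and is attained at points $t_1<t_2$ of that interval. Clearly
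\begin{equation}\label{eq:eta}
\eta\le(\theta-\theta_0)(t_2-t_1).
\end{equation}
Let $P(t):=U(t_1)e^{-\theta(t-t_1)}$. By maximality, $P\le U$ on $(-\infty,t_2)$ and $e^{-\eta}U\le P$ on $(t_1,\infty)$. Moving $t_1$ and then $t_2$ within the contact sets, we may assume that \eqref{eq:touch} holds at both points.

Let $W$ equal $U$ on $(-\infty,t_1]$, $P$ on $[t_1,t_2]$ and $e^{-\eta}U$ on $[t_2,\infty)$. Then $e^{-\eta}U\le W\le U$. On $(t_1,t_2)$ the curvature $H_W$ is given by \eqref{eq:HW} with $j=1$. This time $W\ge P$ on the left and $W\le P$ on the right.

\smallskip\noindent\textbf{Step 2:} \emph{The curvature increases on $(t_1,t_2)$.}
Let $\tau<t$ and $z\ge P(\tau)$. Since $(q-1)\theta<N$, \eqref{eq:L} and Lemma~\ref{lem:num} give
\[
-\partial_t\log k_P\ge\kappa(h)+\sigma-\frac mh\ge0 .
\]
So the left integral makes a nonnegative contribution to $H_W'$.

For $\tau=t+h$ and $z<P(\tau)$, we write $z=P(t)e^{-xh}$ with $x>\theta$. With $y:=e^{\sigma t}P(t)^{q-p}$ and $\nu$ as in \eqref{eq:dPhi},
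\[
k_P\dd z\dd\tau=y^{-1}\nu(x,h)\dd x\dd h,\qquad\partial_t\log k_P=\ell:=\kappa(h)+(q-1)\theta-\frac{m\theta}{1-e^{-xh}} .
\]
By \eqref{eq:H} and Lemma~\ref{lem:mono}, $\ell>0$ for $x\ge\gamma_-$. On the other hand, \eqref{eq:Hex} and \eqref{eq:dPhi} give
\[
yH_P'=(q-p)(\gamma-\theta)\big(\Phi(\gamma_-)-\Phi(\theta)\big)=\int_\theta^{\gamma_-}\!\int_0^\infty G\,\nu\dd h\dd x,
\]
where $G:=(q-p)(\gamma-\theta)(1-e^{-p(\gamma-x)h})\in(0,\sigma)$. In the right integral of \eqref{eq:HW} we keep only the negative part of $\ell$. We obtain
\begin{equation}\label{eq:gain}
yH_W'\ge c(\theta):=\int_\theta^{\gamma_-}\!\int_0^\infty\min\{G,\,G+\ell\}\,\nu\dd h\dd x .
\end{equation}
We claim that $G+\ell>0$ for $0\le\theta\le x$ and $0<x<\gamma$. This expression is affine in $\theta$ and positive at $\theta=0$. At $\theta=x$, with $\zeta:=1-x/\gamma$, it equals
\[
\kappa(h)+x-m\,\omega_x(h)+\sigma\big(1-\zeta e^{-(N-\sigma)\zeta h}\big),
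\]
which is positive by Lemma~\ref{lem:num}. Hence $c(\theta_0)>0$. By Fatou's lemma, $\liminf_{\theta\downarrow\theta_0}c(\theta)>0$.

\smallskip\noindent\textbf{Step 3:} \emph{The lower bound.}
By Step 2, $k_P$ is nonincreasing in $t$ in the left integral, and $e^{\sigma t}k_P$ is increasing in the right one. So we may let $t$ tend to the endpoints by monotone convergence. Using $e^{-\eta}U\le W\le U$ and \eqref{eq:touch}, we find
\begin{align*}
H_W(t_1^+)&=\big(H_P-\I[P,W]\big)(t_1)\ge\big(H_P-\I[P,U]\big)(t_1)\ge1,\\
H_W(t_2^-)&=\big(H_P+\I[W,P]\big)(t_2)\le\big(H_P+\I[e^{-\eta}U,P]\big)(t_2)\le e^{(q-p)\eta}.
\end{align*}
On $(t_1,t_2)$ we have $P\le U$, so $y\le M^{q-p}$ by \eqref{eq:M}. Now \eqref{eq:gain} and \eqref{eq:eta} give
\[
c(\theta)(t_2-t_1)\le C\eta\le C(\theta-\theta_0)(t_2-t_1),
\]
with $C$ independent of $\theta$. This is impossible as $\theta\downarrow\theta_0$. Thus $g_U\ge\gamma_-$.

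\smallskip\noindent\textbf{Step 4:} \emph{The upper bound.}
Choose $\theta_+>\gamma_+$ such that $(\gamma_-,\theta_+)$ is admissible. For $\gamma_+<\theta<\theta_+$, Proposition~\ref{prop:glue} shows that $e^{\theta t}U$ is monotone. It increases near $+\infty$, so $g_U\le\theta$. We let $\theta\downarrow\gamma_+$.
\end{proof}

\subsection{Near the Hardy threshold}
Here \eqref{eq:struct} is not needed. We use a null sequence, as in criticality theory \cite{PT07}.

\begin{proposition}\label{prop:near}
As $\mu\uparrow\bar\mu$, we have $\sup_\R|g_U-\gamma|\to0$, uniformly over all solutions $U$.
\end{proposition}

\begin{proof}
Let $D_\mu(\varphi):=\E(\varphi)-\mu\int e^{(N-\sigma)t}|\varphi|^p$. Fix $0\le\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-2,2]$. For $L\ge1$ put $\chi_a:=\chi(a/L)$ and $\varphi(a):=e^{-\gamma a}\chi_a$. With $h=b-a$ and $d:=1-e^{-\gamma h}$,
\[
\E(\varphi)=\iint\big|d\,\chi_a+e^{-\gamma h}(\chi_a-\chi_b)\big|^pe^{-\sigma h}\Psi(e^{-h}).
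\]
By Taylor's formula, the $p$-th power equals
\[
d^p\chi_a^p+d^{p-1}e^{-\gamma h}(\chi_a^p-\chi_b^p)+O(h^pL^{-2}).
\]
For fixed $h$ the middle term has integral zero in $a$, and the error is supported in a set of measure $O(L)$. So $D_{\bar\mu}(\varphi)=O(1/L)$ by (K2). Given $\eta>0$, we can thus fix $L$ such that $D_\mu(\varphi)\le\eta$ for all $\mu$ close to $\bar\mu$.

We test \eqref{eq:rad} with $\varphi^pU^{1-p}$. The pointwise ground-state inequality of Frank and Seiringer \cite[Lemma 2.6]{FS08}, see also \cite[Section 6]{BM26}, gives
\[
c_p\iint\big(U(a)U(b)\big)^{\frac p2}\,\big|\delta(\varphi/U)\big|^pK+\int e^{Nt}U^{q-p}\varphi^p\dd t\le D_\mu(\varphi)\le\eta .
\]
On $[-2,2]$ we have $\varphi/U=1/v$, where $v=e^{\gamma t}U$. Therefore
\[
\int_{-2}^2\int_{-2}^2|\log v(a)-\log v(b)|^p\dd a\dd b+\int_{-2}^2v^{q-p}\dd t\le C\eta .
\]
Since $\log v-\gamma t$ is monotone, both the supremum of $v$ and the oscillation of $\log v$ on $[-1,1]$ tend to $0$ with $\eta$. This applies to every dilate of $U$, hence to every interval of length $2$. So \eqref{eq:M} holds with $M=2$, and by Lemma~\ref{lem:reg} the slopes are equicontinuous. Since $(\log v)'=\gamma-g_U$, the result follows.
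\end{proof}

\section{Sobolev extremals for $s$ close to one}\label{sec:sob}
In this section $\mu=0$, the numbers $2<p<N$ are fixed, and $\varepsilon:=p-\sigma\to0$. Constants do not depend on $s$. We write $h=b-a$ and multiply $K$ by a constant of order $\varepsilon$, so that
\[
K(a,a+h)\asymp\varepsilon e^{(N-\sigma)a}e^{-\sigma h}\min\{h,1\}^{-1-\sigma},\qquad
\lim_{h\to0}\frac{h^pK(a,a+h)}{\varepsilon h^{\varepsilon-1}e^{(N-\sigma)a}}=1,
\]
both uniformly in $s$. The measures $\mathrm d\lambda_s:=h^pK\mathbf 1_{\{h<1\}}\dd a\dd h$ then concentrate on $\{h=0\}$, with limit $e^{(N-p)a}\dd a$. On radial functions in $C_c^\infty(\R^N)$, the energy $\E$ converges to $\E_*(U):=\int e^{(N-p)t}|U'|^p$, see \cite{BBM01}.

By \cite[Theorem 1.1]{BMS16}, after a translation and a change of sign, every extremal of $S_0$ is positive, bounded, radial, nonincreasing and $O(|x|^{-\gamma_c})$. Using the other symmetries, we \emph{normalize} it by
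\begin{equation}\label{eq:sob}
\A U=e^{Nt}U^{q-1},\qquad U(-\infty)=1 .
\end{equation}
We put
\[
\|U\|^q:=\int e^{Nt}U^q\dd t,\qquad\M(t):=\int_{-\infty}^te^{N\tau}U^{q-1}\dd\tau,\qquad X(t):=e^{-\gamma_ct}\M(t)^{\frac1{p-1}}.
\]
Since $U$ is nonincreasing, $\M(t)\le\M(t+1)\le e^N\M(t)$.

Let $U_*$ be the Aubin--Talenti function normalized in the same way, and let $q_*:=\frac{Np}{N-p}$. We write $\xi:=-U_*'$ and $\M_*:=e^{(N-p)t}\xi^{p-1}$, so that $\M_*'=e^{Nt}U_*^{q_*-1}$.

\subsection{Increment estimates and convergence}
\begin{lemma}\label{lem:up}
Let $I=[t,t+l]$ with $0<l\le3$, and $d_I:=U(t)-U(t+l)$. Then
\[
\iint_{I\times I}|\delta U|^pK\le Cd_I\M(t),\qquad d_I\le C\,l^{1-\frac\varepsilon{p-1}}X(t).
\]
\end{lemma}

\begin{proof}
We test \eqref{eq:sob} with $\varphi=\min\{(U-U(t+l))_+,d_I\}$. Since $0\le\delta\varphi\le\delta U$, we get $\E(\varphi)\le d_I\M(t+l)$. This gives the first bound. For $h<l$, the function $\varphi-\varphi(\cdot+h)$ has integral $hd_I$ and is supported in an interval of length $2l$. Jensen's inequality yields $\E(\varphi)\ge ce^{(N-\sigma)t}l^{1-p+\varepsilon}d_I^p$, and the second bound follows.
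\end{proof}

\begin{lemma}\label{lem:conv}
As $s\to1$, normalized extremals converge to $U_*$ locally uniformly, and
\begin{equation}\label{eq:strong}
\int_{\{|a|<L\}}\Big|\frac{\delta U}h-\xi(a)\Big|^p\dd\lambda_s\to0\quad\text{for every }L .
\end{equation}
For $s$ close to $1$ we have $1-U\le Ce^{\frac{\sigma t}{p-1}}$, $U\le Ce^{-\gamma_ct}$ and $\M\asymp\min\{e^{Nt},1\}$.
\end{lemma}

\begin{proof}
Since $U\le1$, we have $X\le e^{\sigma t/(p-1)}$. Summing Lemma~\ref{lem:up} over unit intervals gives the bound on $1-U$, and hence the lower bound on $\M$. By the same lemma, along a subsequence $U$ converges locally uniformly to a locally Lipschitz function $\bar U$ with $\bar U(-\infty)=1$.

Let $S$ and $S_*$ be the best constants for $\E$ and $\E_*$. Testing with smooth functions gives $\limsup S\le S_*$. So we may assume that $\E(U)=\|U\|^q=S^{q/(q-p)}$ converges to some $m_0<\infty$. Let $m_1:=\int e^{Nt}\bar U^{q_*}\in(0,m_0]$. For $k>0$ we have $\E(U)\ge\E(\min\{U,k\})+\E((U-k)_+)$, so by extremality
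\[
\|U\|^p\ge\|\min\{U,k\}\|^p+\|(U-k)_+\|^p .
\]
Letting $s\to1$ and then $k\to0$, we get $m_0^{p/q_*}\ge(m_0-m_1)^{p/q_*}+m_1^{p/q_*}$. Hence $m_1=m_0$.

For $0\le\zeta\in C_c(\R)$, we integrate $x^p\ge\zeta^p+p\zeta^{p-1}(x-\zeta)+c|x-\zeta|^p$, with $x=\delta U/h$ and $\zeta=\zeta(a)$, against $\lambda_s$. This gives
\[
m_0\ge\int\big(p\zeta^{p-1}|\bar U'|-(p-1)\zeta^p\big)e^{(N-p)t}\dd t+c\limsup_{s\to1}\int\Big|\frac{\delta U}h-\zeta(a)\Big|^p\dd\lambda_s .
\]
Taking the supremum over $\zeta$, we find $\E_*(\bar U)\le m_0\le S_*m_0^{p/q_*}$. So $\bar U$ is an extremal with $\E_*(\bar U)=m_0$, that is, $\bar U=U_*$. Choosing for $\zeta$ cutoffs of $\xi$ proves \eqref{eq:strong}.

It remains to prove the decay. Fix $\beta>0$ with $(q-1)\beta<\sigma/2$ and $\beta<(N-p)/2$. Let $\eta>0$. Since $m_1=m_0$ and $U$ is monotone, there is $T$ such that $e^{\sigma t}U^{q-p}\le\eta$ on $[T,\infty)$ for $s$ close to $1$. The number $A:=\sup_{t\ge T}e^{-\beta(t-T)}\M(t)$ is finite for each $s$. For $t\ge T$, Lemma~\ref{lem:up} gives
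\[
U(t)^{p-1}\le C\Big(\int_t^\infty X\Big)^{p-1}\le CAe^{-(N-\sigma)t}e^{\beta(t-T)},
\]
with $C$ independent of $\eta$ and $T$. Thus $\M'\le C\eta Ae^{\beta(t-T)}$, and $A\le\M(T)+C\eta A$. For small $\eta$ we obtain $A\le2\M(T)$. By \eqref{eq:exp} and the choice of $\beta$, $\M'$ then decays exponentially, uniformly in $s$. So $\M\le C$, and $U(t)\le C\int_t^\infty X\le Ce^{-\gamma_ct}$.
\end{proof}

\begin{lemma}\label{lem:low}
There are $c,c_0>0$ with the following property. For every $T$, if $s$ is close enough to $1$, then
\[
U(t)-U(t+h)\ge c\,hX(t)\qquad\text{for }t\ge-T,\quad3e^{-c_0/\varepsilon}\le h\le1 .
\]
\end{lemma}

\begin{proof}
Let $l\le1$. We test \eqref{eq:sob} with the function that equals $1$ on $(-\infty,t]$, vanishes on $[t+l,\infty)$ and is affine in between. The right-hand side is at least $\M(t)$. On the left we split the pairs according to $h$. Let $I:=[t-l,t+2l]$.

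By H\"older's inequality and Lemma~\ref{lem:up}, the pairs with $h<l$ contribute at most
\[
\frac Cl\big(d_I\M(t)\big)^{\frac{p-1}p}\big(l\,e^{(N-\sigma)t}\big)^{\frac1p}=C\M(t)\Big(\frac{d_I}{lX(t)}\Big)^{\frac{p-1}p}.
\]
By the second bound in Lemma~\ref{lem:up}, the pairs with $l\le h\le1$ contribute at most $C\M(t)\,\varepsilon\log(1/l)$. By Lemma~\ref{lem:conv}, those with $h>1$ contribute at most
\[
C\varepsilon e^{-\sigma t}\int_{-\infty}^{t+1}e^{Na}U^{p-1}\dd a\le C\varepsilon .
\]
Let $l\ge e^{-c_0/\varepsilon}$ with $c_0$ small, and $t\ge-T$. For small $\varepsilon$ the last two contributions add up to at most $\frac12\M(t)$. Hence $d_I\ge c\,lX(t)$.
\end{proof}

\subsection{The difference of two extremals}
Let $w_*:=(q_*-1)e^{Nt}U_*^{q_*-2}$ and $Z:=U_*'+\frac{N-p}pU_*$. We use the nondegeneracy of $U_*$ in the following form, which is the radial part of \cite[Proposition 3.1]{FN19}. If $\phi\in H^1_{\rm loc}(\R)$, $\phi(+\infty)=0$ and
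\begin{equation}\label{eq:nondeg}
(p-1)\int\frac{\M_*}\xi\,\phi'^2\dd t\le\int w_*\phi^2\dd t<\infty,\qquad\int w_*U_*\phi\dd t=0,
\end{equation}
then $\phi$ is a multiple of $Z$.

\begin{proposition}\label{prop:sob}
For $s$ close to $1$ there is at most one normalized extremal.
\end{proposition}

\begin{proof}
Suppose that along a sequence $s\to1$ there are two of them, $U\ne V$. Then no dilate of $V$ equals $U$. Fix a compact interval $I_0$ on which $Z>0$. By Lemma~\ref{lem:conv} and the intermediate value theorem, we may replace $V$ by $V_\lambda$, with $\lambda\to0$, so that $\int_{I_0}(U-V)=0$. We put
\[
\Gamma:=\frac{(\delta U)^{p-1}-(\delta V)^{p-1}}{\delta U-\delta V}\ge(\delta U)^{p-2},\qquad w:=e^{Nt}\frac{U^{q-1}-V^{q-1}}{U-V},
\]
with the usual convention when a denominator vanishes. Let $\phi$ be a multiple of $U-V$ with $\int w\phi^2=1$. Subtracting the two equations gives
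\begin{equation}\label{eq:Q}
\iint\Gamma\,(\delta\phi)^2K=1 .
\end{equation}
By Lemma~\ref{lem:conv} and \eqref{eq:exp}, $w\asymp e^{Nt}$ for $t\le0$. For $t\ge0$ we have $w\le Ce^{(\gamma_c-\frac\sigma{p-1})t}$ and $\M/X\asymp e^{\gamma_ct}$.

\smallskip\noindent\textbf{Step 1:} \emph{Compactness away from the origin.}
Fix $T$. By Lemma~\ref{lem:low},
\[
\Gamma K\ge c\,\varepsilon h^{-3}\,\frac{\M(a)}{X(a)}\qquad\text{for }a\ge-T,\quad3e^{-c_0/\varepsilon}<h<\varepsilon .
\]
This range of $h$ contains at least $c/\varepsilon$ disjoint dyadic intervals. By \eqref{eq:Q}, one of them, $(h_s,2h_s)$, satisfies
\[
\int_{-T}^\infty\frac{\M}{X}\int_{h_s}^{2h_s}\frac{(\delta\phi)^2}{h^3}\dd h\dd a\le C .
\]
Let $\bar\phi(t):=\int\varrho(x)\phi(t+h_sx)\dd x$, where $\varrho\in C_c^\infty(1,2)$ has integral $1$. Then
\[
\int_{-T}^\infty\frac{\M}{X}\Big(\bar\phi'^2+h_s^{-2}(\phi-\bar\phi)^2\Big)\dd t\le C .
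\]
Since $\bar\phi(+\infty)=0$, it follows that $|\bar\phi|\le Ce^{-\gamma_ct/2}$ for $t\ge0$. By a diagonal argument in $T$, a subsequence of $\phi$ converges in $L^2_{\rm loc}$ to some $\phi_*\in H^1_{\rm loc}$ with $\phi_*(+\infty)=0$ and $\int w_*\phi_*^2\le1$. Moreover, for $L\ge0$,
\[
\int_L^\infty w\phi^2\dd t\le Ce^{-\frac{\sigma L}{p-1}}+o(1).
\]

\smallskip\noindent\textbf{Step 2:} \emph{No mass is lost at the origin.}
Let $T\ge2$ and $X_T:=e^{-\sigma T/(p-1)}$. Let $\chi$ equal $1$ on $(-\infty,-T]$, vanish on $[1-T,\infty)$ and be affine in between. We put $f:=\chi\phi$ and $\hat U:=U-U(2-T)$. By Lemma~\ref{lem:conv}, $c_T\le\hat U\le CX_T$ on the support of $\chi$.

We test \eqref{eq:sob} with $f^2/\hat U$. For $b\le2-T$ we use Picone's inequality $\delta U\,\delta(f^2/\hat U)\le(\delta f)^2$. The other pairs that contribute have $h>1$, and they give at most $C_T\varepsilon$. Since $\delta f=\chi(b)\delta\phi+\phi(a)\delta\chi$, \eqref{eq:Q} yields
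\[
\frac c{X_T}\int_{-\infty}^{-T}e^{Nt}\phi^2\dd t\le2+2\iint_{\{h<1\}}(\delta U)^{p-2}\phi(a)^2(\delta\chi)^2K+C_T\varepsilon .
\]
In the last integral $|a+T|<1$, and there Lemma~\ref{lem:up} gives $\int_0^1(\delta U)^{p-2}h^2K\dd h\le Ce^{Na}/X_T$. Hence
\[
\limsup_{s\to1}\int_{-\infty}^{-T}w\phi^2\dd t\le Ce^{-T}+C\int_{-T-1}^{-T+1}w_*\phi_*^2\dd t,
\]
which tends to $0$ as $T\to\infty$. Together with Step 1, this proves $\int w_*\phi_*^2=1$. The identity $\|U\|=\|V\|$ passes to the limit and gives $\int w_*U_*\phi_*=0$. Also $\int_{I_0}\phi_*=0$.

\smallskip\noindent\textbf{Step 3:} \emph{The limiting energy.}
Let $\zeta\in C_c^\infty(\R)$. Let $\tilde\phi$ be the truncation of $\phi$ at levels $\pm k$, where $k>|\phi_*|$ on the support of $\zeta$. Testing \eqref{eq:sob} with $\zeta\tilde\phi$ and using \eqref{eq:strong}, we get
\begin{align*}
\iint(\delta U)^{p-1}\zeta(a)\,\delta\tilde\phi\,K&=\int e^{Nt}U^{q-1}\zeta\tilde\phi\dd t-\iint(\delta U)^{p-1}\tilde\phi(b)\,\delta\zeta\,K\\
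&\longrightarrow\int(\M_*\zeta)'\phi_*\dd t=-\int\M_*\zeta\phi_*'\dd t .
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{eq:Q}, the square of the left-hand side is at most
\[
\iint\zeta(a)^2(\delta U)^{2p-2}\Gamma^{-1}K .
\]
Here $h^{-p}(\delta U)^{2p-2}\Gamma^{-1}$ is a continuous function of $(\delta U/h,\delta V/h)$, bounded by $(\delta U/h)^p$. By \eqref{eq:strong} for $U$ and $V$, the integral converges to $\frac1{p-1}\int\zeta^2\M_*\xi$. In both limits the pairs with $h>1$ contribute $O(\varepsilon)$. Thus
\[
(p-1)\Big(\int\M_*\zeta\phi_*'\dd t\Big)^2\le\int\zeta^2\M_*\xi\dd t\qquad\text{for all }\zeta\in C_c^\infty(\R).
\]
By duality, $(p-1)\int\M_*\xi^{-1}\phi_*'^2\le1$. So $\phi_*$ satisfies \eqref{eq:nondeg} and is a nonzero multiple of $Z$. This contradicts $\int_{I_0}\phi_*=0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
\begin{proof}[\bf Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
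In both cases there is an admissible pair such that every solution satisfies $g_U\ge\theta_-$ and $\sup g_U<\theta_+$. For Theorem~\ref{thm:A} we take $\theta_-<\gamma<\theta_+$ close to $\gamma$, and choose $\mu_0$ by Proposition~\ref{prop:near}. For Theorem~\ref{thm:B} we take $\theta_-=\gamma_-$ and $\theta_+$ slightly larger than $\gamma_+$, and use Proposition~\ref{prop:slope}. By Proposition~\ref{prop:glue}, the quotient of any two solutions is monotone.

(i) Let $U,V$ be solutions. By (K1), $\log(U/V_\lambda)$ has finite limits at $\pm\infty$. Their difference is an affine function of $\lambda$ with slope $\gamma_+-\gamma_-\ne0$. We choose $\lambda$ so that the limits agree. The monotone function $U/V_\lambda$ is then constant, and the constant is $1$ by \eqref{eq:Hex}.

An extremal $u$ of $S_\mu$ exists by Shen's theorem. It has one sign, since otherwise $[\,|u|\,]_{s,p}<[u]_{s,p}$. It is nonzero almost everywhere by the minimum principle \cite[Theorem A.1]{BF14}. So a multiple of it solves \eqref{P}. This gives existence and the description of the extremals.

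(ii) For $\lambda>0$, the derivative of $\log(U/U_\lambda)$ is $g_U(\cdot+\lambda)-g_U$. It has one sign, and its integral is $(\gamma_+-\gamma_-)\lambda>0$. Hence $g_U$ is nondecreasing. Its regularity and limits are given by Lemma~\ref{lem:reg}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:C}]
Extremals exist by \cite{BMS16}, and the symmetries take each of them to a normalized one. We apply Proposition~\ref{prop:sob}.
\end{proof}

\appendix
\section{Pointwise estimates for the kernel}\label{app}
\begin{lemma}\label{lem:kappa}
We have $\kappa\ge(1+\frac\sigma2)\omega_2$ and $\kappa\ge(1+\sigma)\omega_{c_*}$.
\end{lemma}

\begin{proof}
We use the classical formula $\Psi(r)=|\mathbb S^{N-1}|F(r^2)$, where
\[
F(z)={}_2F_1\Big(\frac{N+\sigma}2,1+\frac\sigma2;\frac N2;z\Big)=\sum_{j\ge0}a_jz^j .
\]
Then $\kappa=2zF'/F$ with $z=e^{-2h}$. The coefficients are positive and satisfy
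\[
\frac{(j+1)a_{j+1}}{a_j}-j=1+\frac\sigma2+\frac\sigma2\cdot\frac{2j+2+\sigma}{2j+N}.
\]
Hence $(1-z)F'\ge(1+\frac\sigma2)F$, which is the first bound. If $N\le\sigma+2$, then $c_*=2$ and $(1-z)F'\ge(1+\sigma)F$, which is the second.

Now let $N>\sigma+2$, so that $n:=c_*/2>1$. The hypergeometric equation is equivalent to
\[
\kappa'=\mathcal R(h,\kappa):=\kappa^2+(N-2)\kappa-\frac{(2+\sigma)(2\kappa+N+\sigma)}{e^{2h}-1}.
\]
For $\kappa_0:=(1+\sigma)\omega_{c_*}=(1+\sigma)n(\coth nh-1)$, a direct computation gives
\[
\kappa_0'-\mathcal R(h,\kappa_0)=(1+\sigma)(2+\sigma)n\,\frac{\sinh(nh)\cosh((n-1)h)-n\sinh h}{\sinh^2(nh)\,\sinh h}>0 .
\]
So $\kappa_0-\kappa$ has a positive derivative at each of its zeros. By the first bound it is negative for large $h$. It can therefore have no last zero, and it is negative everywhere.
\end{proof}

\begin{lemma}\label{lem:num}
Assume $m<\sigma$ and \eqref{eq:struct}. Then, for $h>0$ and $0\le\zeta\le1$,
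\[
\frac mh\le\kappa(h)+\sigma\big(1-\zeta e^{-(N-\sigma)\zeta h}\big).
\]
\end{lemma}

\begin{proof}
Let $B(h):=h\omega_2(h)=h\coth h-h$ and $Y(h):=h-\max_{0\le\zeta\le1}\zeta he^{-\zeta h}$. Thus $Y=h(1-e^{-h})$ for $h\le1$ and $Y=h-e^{-1}$ for $h\ge1$. Both $B$ and $Y$ are convex. By Lemma~\ref{lem:kappa} and $N-\sigma\ge1$, it suffices to show that
\[
m\le\beta(\sigma):=\inf_{h>0}f_\sigma(h),\qquad f_\sigma:=\Big(1+\frac\sigma2\Big)B+\sigma Y .
\]
Evaluating these elementary functions, we find
\begin{gather*}
f_1(0.7)>1.03,\qquad0<f_1'(0.7)<0.01,\\
f_3(0.4)>2.02,\qquad-0.06<f_3'(0.4)<0<f_3'(0.7).
\end{gather*}
By convexity, $\beta(1)>1$ and $\beta(3)>2$. The function $\beta$ is concave, nonnegative and nondecreasing on $[0,\infty)$. Hence $\beta(\sigma)\ge\min\{\sigma,\frac{1+\sigma}2,2\}$, and this is at least $m$ by assumption.
\end{proof}

\end{document}
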